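\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Energy Decay beyond the Rate $t^{-1/2}$]{Energy Decay beyond the Rate $t^{-1/2}$ for Damped Waves without Geometric Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped wave equation when the geometric control condition may fail. Anantharaman and L\'eautaud proved that observability of the Schr\"odinger group forces classical solutions to decay at the rate $t^{-1/2}$, and they asked whether this rate is optimal, in particular on the two-dimensional torus. First, we show that the decay is always $o(t^{-1/2})$, both for continuous damping on a closed manifold with this observability property and for every non-zero bounded damping on the torus. Next, we gain a power of $t$ on the torus whenever the damping is bounded below on an open set. If the damping also has bounded variation, then we obtain the rate $t^{-4/7}$, whatever the geometry. Finally, we prove the sharp rate $t^{-2/3}$ for all non-zero bounded dampings that depend on one variable.
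\end{abstract}

\subjclass[2020]{Primary 35L05; Secondary 35B40 $\cdot$ 47D06 $\cdot$ 93D15}
\keywords{Damped wave equation, $C_0$-semigroup, Rate of decay, Resolvent, Torus.}

\maketitle

\section{Introduction}

Let $Y$ be a connected compact Riemannian manifold without boundary, and let $b\in L^\infty(Y)$ be non-negative and non-zero. The damped wave equation
\[
\partial_t^2u-\Delta u+b\,\partial_tu=0
\]
defines a contraction semigroup $(T(t))_{t\ge0}$ on the energy space $X\coloneqq(H^1(Y)/\C)\times L^2(Y)$, normed by $(\|\nabla u\|^2+\|v\|^2)^{1/2}$. Its generator is
\[
A(u,v)\coloneqq(v,\Delta u-bv),\qquad D(A)\coloneqq(H^2(Y)/\C)\times H^1(Y).
\]
If $b$ is continuous and every geodesic meets $\{b>0\}$, then the semigroup is exponentially stable \cite{RT}. Without this geometric control condition, one asks for the uniform rate of decay of classical solutions, that is, for the behavior of $\|T(t)A^{-1}\|$ as $t\to\infty$. In this paper, we show that the known general bound for this quantity is not optimal.

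Liu and Rao \cite{LR} and Burq and Hitrik \cite{BH} obtained the rate $t^{-1/2}$, up to logarithmic factors, on rectangles and on partially rectangular domains. Anantharaman and L\'eautaud \cite{AL} identified the general mechanism. Suppose that the Schr\"odinger group is observable, in the sense that
\begin{equation}\label{eq:obs}
\|w\|^2\le C\int_0^{t_0}\|b^{1/2}e^{it\Delta}w\|^2\,dt\qquad\text{for all $w\in L^2(Y)$}
\end{equation}
with some constants $C,t_0>0$. They proved that
\begin{equation}\label{eq:AL}
\|T(t)A^{-1}\|=O(t^{-1/2})\qquad\text{as $t\to\infty$}.
\end{equation}
Condition \eqref{eq:obs} holds on $\T^d\coloneqq\R^d/(2\pi\Z)^d$ if $b$ is bounded below by a positive constant on a non-empty open set \cite{Jaffard,AM}. On $\T^2$ it holds for every $b$ as above \cite{BZ19}. One of the open questions listed in \cite{AL} is whether the rate \eqref{eq:AL} is optimal, in particular on $\T^2$.

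Faster rates have been established on $\T^2$ under structural assumptions. For the characteristic function of a strip, the optimal rate is $t^{-2/3}$, by Nonnenmacher's appendix to \cite{AL} and by \cite{Stahn}. For dampings of one variable that vanish like the $\kappa$-th power of the distance to a strip, it is $t^{-(\kappa+2)/(\kappa+3)}$; see \cite{Kleinhenz,DK}. Sufficiently regular dampings that satisfy bounds such as $|\nabla b|\le Cb^{1-\varepsilon}$ with small $\varepsilon$ were treated in \cite{BH,AL}, and the influence of the shape of $\{b>0\}$ was studied in \cite{Sun,DKP}. Kleinhenz and Wang \cite{KW} showed that optimal rates arbitrarily close to $t^{-1/2}$ occur for \emph{unbounded} dampings. To our knowledge, \eqref{eq:AL} has remained the best bound for a general bounded damping on $\T^2$, and even for a general continuous one.

We answer the question in the negative. In Theorem~\ref{thm:manifold}, we show that
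\begin{equation}\label{eq:littleo}
\|T(t)A^{-1}\|=o(t^{-1/2})\qquad\text{as $t\to\infty$}
\end{equation}
on every $Y$, provided that $b$ is continuous and satisfies \eqref{eq:obs}. In Theorem~\ref{thm:rough}, we prove \eqref{eq:littleo} on $\T^2$ for every non-zero bounded damping.

Suppose next that $Y=\T^2$ and that $b$ is bounded below by a positive constant on a non-empty open set $\omega$. Let $N<\infty$ be the number of oriented directions in which some geodesic avoids $\omega$. Theorem~\ref{thm:power} improves the exponent in \eqref{eq:AL} to
\[
\|T(t)A^{-1}\|=O\big(t^{-\frac12-\frac1{8N+6}}\big)\qquad\text{as $t\to\infty$}.
\]
If, in addition, $b$ has bounded variation, then the same theorem gives the rate $t^{-4/7}$, which does not depend on $\omega$. This covers all non-zero Lipschitz dampings and the characteristic functions of all non-empty open sets of finite perimeter. In Theorem~\ref{thm:onevar}, we obtain the rate $t^{-2/3}$ for every non-zero bounded damping of one variable, and this exponent is sharp. We do not determine the best exponent that is valid for all bounded dampings simultaneously; see Remark~\ref{rem:open}.

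One step of our argument resembles the frequency splitting by which Wakaiki \cite{Wakaiki} converts resolvent decay into short-time semigroup estimates, and which goes back to the long-time theory in \cite{CS,RSS}. In that method, an orbit is cut at a frequency $R$. The high-frequency part is controlled by Plancherel's theorem and a resolvent bound, the low-frequency part is estimated through its regularity, and $R$ is chosen last. We apply a similar cut-off to the Schr\"odinger orbit of a quasimode $u$, which satisfies $(-\Delta-\lambda^2)u\approx-i\lambda bu$. The new point lies in the low-frequency part. The force $\lambda bu$ acts only where $u$ is small, and the locality of $\Delta$ prevents such a force from being resonant. This has no counterpart for abstract operators; see Remark~\ref{rem:abstract}. On the torus, we also use the reduction to rational directions familiar from \cite{BZ04,BH,AL}, Zygmund's counting argument \cite{Zygmund}, and Nazarov's form of Tur\'an's lemma \cite{Nazarov}.

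Section~\ref{sec:prelim} reduces energy decay to a resolvent estimate and introduces the splitting. Section~\ref{sec:manifold} deals with continuous damping on manifolds, and Section~\ref{sec:rough} with bounded damping on $\T^2$. The polynomial improvement is proved in Section~\ref{sec:power}, and the sharp rate for dampings of one variable in Section~\ref{sec:onevar}.

\subsection*{Notation}
Unlabelled norms are $L^2$-norms or the corresponding operator norms, and inner products are linear in the first variable. We write $F\lesssim G$ if $F\le CG$ for a constant $C$ that may depend on $Y$, $b$, and fixed auxiliary choices, but not on $\lambda$ or on the functions being estimated. We denote by $\pi\colon T^*Y\to Y$ the projection, by $S^*Y$ the unit cosphere bundle, by $H$ the Hamiltonian vector field of $|\xi|^2$, and by $\Phi_t$ its flow. The semiclassical parameter is $h\coloneqq1/\lambda$.

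\section{Preliminaries}\label{sec:prelim}

This section contains the three tools that are common to all of our results.

\subsection{Resolvent growth and energy decay}
Assume that $bv\ne0$ for every eigenfunction $v$ of $\Delta$. This follows from \eqref{eq:obs}. It is automatic on $\T^2$, where eigenfunctions are trigonometric polynomials. For $\lambda\in\R\setminus\{0\}$, the operator
\[
P(\lambda)\coloneqq-\Delta-\lambda^2+i\lambda b\colon H^2(Y)\to L^2(Y)
\]
is then injective and Fredholm of index zero. We set $\rho(\lambda)\coloneqq\|P(\lambda)^{-1}\|_{L^2\to L^2}$. Complex conjugation shows that $\rho(-\lambda)=\rho(\lambda)$.

We use the following extension of the Borichev--Tomilov theorem \cite{BT}, proved in \cite[Theorem~3.2]{RSS}. A function $M$ has \emph{positive increase} if there exist $\alpha,c>0$ such that $M(rs)\ge cr^\alpha M(s)$ for all $r\ge1$ and all large $s$.

\begin{theorem}\label{thm:RSS}
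Let $A$ generate a bounded $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space, and let $\sigma(A)\cap i\R=\emptyset$. Let $M\colon[0,\infty)\to(0,\infty)$ be continuous, strictly increasing, and of positive increase. If $\|(i\lambda-A)^{-1}\|\le M(|\lambda|)$ for all $\lambda\in\R$, then $\|T(t)A^{-1}\|=O(1/M^{-1}(t))$ as $t\to\infty$.
\end{theorem}

Statement a) below is well known; see \cite{AL}. We include the argument because we also need statement b).

\begin{proposition}\label{prop:transfer}
Under the above assumption on $b$, the following statements hold:
\begin{enumerate}[label=\rm\alph*)]
\item If $\theta\ge0$ and $\rho(\lambda)=O(\lambda^\theta)$ as $\lambda\to\infty$, then $\|T(t)A^{-1}\|=O(t^{-1/(1+\theta)})$.
\item If $\rho(\lambda)=o(\lambda)$ as $\lambda\to\infty$, then $\|T(t)A^{-1}\|=o(t^{-1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $A$ has compact resolvent. If $A(u,v)=i\lambda(u,v)$ with $\lambda\in\R$, then $bv=0$ and $\Delta v=-\lambda^2v$. Hence $v=0$ and $u$ is constant. Thus $\sigma(A)\cap i\R=\emptyset$.

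Let $|\lambda|\ge1$. From $\|\nabla w\|^2=\lambda^2\|w\|^2+\re\langle P(\lambda)w,w\rangle$, we obtain $\|P(\lambda)^{-1}\|_{L^2\to H^1}\lesssim1+|\lambda|\rho(\lambda)$. By duality, the same bound holds from $H^{-1}$ to $L^2$. Suppose that $(i\lambda-A)(u,v)=(f,g)$. Choose representatives such that $f$ has mean zero and $i\lambda u=v+f$. Then
\[
P(\lambda)v=i\lambda g+\Delta f,\qquad
\|\nabla u\|^2=\langle g-bv-i\lambda v,u\rangle\lesssim(\|g\|+\|v\|)(\|v\|+\|\nabla f\|).
\]
It follows that $\|(i\lambda-A)^{-1}\|\lesssim1+|\lambda|\rho(\lambda)$.

For a), apply Theorem~\ref{thm:RSS} with $M(s)=C(1+s)^{1+\theta}$. For b), take
\[
M(s)\coloneqq(1+s)\sup_{|\lambda|\le s}\frac{\|(i\lambda-A)^{-1}\|}{1+|\lambda|}.
\]
This function has positive increase and is $o(s^2)$. Therefore $t=o(M^{-1}(t)^2)$.
\end{proof}

\subsection{Frequency splitting}
Let $\lambda\ge1$ and $1/\lambda\le\delta\le1$, and let $u\in H^2(Y)$ satisfy
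\begin{equation}\label{eq:quasimode}
\|u\|=1,\qquad\|f\|\le\delta,\qquad\text{where }f\coloneqq P(\lambda)u.
\end{equation}
Throughout, we write $g\coloneqq(-\Delta-\lambda^2)u=f-i\lambda bu$. Taking the imaginary part of $\langle f,u\rangle$ gives
\begin{equation}\label{eq:apriori}
\|b^{1/2}u\|^2\le\delta/\lambda,\qquad\|g\|\lesssim(\lambda\delta)^{1/2}.
\end{equation}
We call $(\lambda_n,u_n)$ a \emph{critical sequence} if $\lambda_n\to\infty$ and \eqref{eq:quasimode} holds with $\delta=O(1/\lambda_n)$. Such a sequence exists unless $\rho(\lambda)=o(\lambda)$, and it satisfies
\begin{equation}\label{eq:critical}
\|f_n\|\to0,\qquad\|b^{1/2}u_n\|=O(1/\lambda_n),\qquad\|g_n\|=O(1).
\end{equation}

Fix $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $\phi$ be its inverse Fourier transform, and put $\phi_R(t)\coloneqq R\phi(Rt)$. Convolving the orbit $t\mapsto e^{it(-\Delta-\lambda^2)}u$ with $\phi_R$, as in \cite[Section~5]{Wakaiki}, and evaluating at $t=0$, we obtain
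\[
\Psi_Ru,\qquad\text{where }\Psi_R\coloneqq\psi\big((-\Delta-\lambda^2)/R\big).
\]
Plancherel's theorem for the eigenfunction expansion yields
\begin{equation}\label{eq:split}
\|u-\Psi_Ru\|\le\frac{\|g\|}{R},\qquad\|(-\Delta-\lambda^2)\Psi_R\|\le2R.
\end{equation}

\subsection{Propagation and semiclassical measures}
The next lemma is the combination of the elliptic estimate and the propagation estimate in \cite[Theorems~E.33 and~E.47]{DZ}, applied to $-h^2\Delta-1$.

\begin{lemma}\label{lem:propagation}
Let $\omega\subset Y$ be open, and let $B$ be a compactly microlocalized semiclassical pseudodifferential operator of order zero. Suppose that the geodesic through each point of $\WF_h(B)\cap S^*Y$ meets $\omega$. Then, for $w\in H^2(Y)$ and large $\lambda$,
\[
\|Bw\|\lesssim\|w\|_{L^2(\omega)}+\lambda^{-1}\|(-\Delta-\lambda^2)w\|+\lambda^{-2}\|w\|.
\]
\end{lemma}

We also recall some facts from \cite[Chapter~5]{Zworski}. A bounded sequence $(w_n)$ in $L^2(Y)$ has a subsequence with a \emph{semiclassical measure} $\nu$. This is a finite positive measure on $T^*Y$ such that $\langle\Op_{h_n}(a)w_n,w_n\rangle\to\int a\,d\nu$ for all $a\in C_c^\infty(T^*Y)$. If $\|(-\Delta-\lambda_n^2)w_n\|=O(1)$, then $\nu$ is supported in $S^*Y$, is invariant under $\Phi_t$, and has total mass $\lim\|w_n\|^2$.

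For such a sequence $(w_n)$, let $(y_n)$ be a bounded sequence with semiclassical measure $\mu$. Then
\begin{equation}\label{eq:orth}
\mu\perp\nu\quad\Longrightarrow\quad\langle y_n,w_n\rangle\to0.
\end{equation}
Indeed, given $\varepsilon>0$, choose a real $a\in C_c^\infty(T^*Y)$ with $\int a^2d\mu<\varepsilon^2$ and $\int(1-a)^2d\nu<\varepsilon^2$. Then $\|\Op_{h_n}(a)^*y_n\|$ and $\|(1-\Op_{h_n}(a))w_n\|$ are eventually less than $\varepsilon$.

\section{Continuous damping on closed manifolds}\label{sec:manifold}

Here we improve \eqref{eq:AL} on an arbitrary manifold $Y$.

\begin{theorem}\label{thm:manifold}
Let $b\in C(Y)$ be non-negative and satisfy \eqref{eq:obs}. Then $\rho(\lambda)=o(\lambda)$ as $\lambda\to\infty$, and
\[
\|T(t)A^{-1}\|=o(t^{-1/2})\qquad\text{as $t\to\infty$}.
\]
\end{theorem}

In Section~\ref{sec:transient}, we show that the force $\lambda_nbu_n$ of a critical sequence is carried by transient geodesics. In Section~\ref{sec:proofmanifold}, we compare it with its low-frequency part, which is carried by recurrent ones.

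\subsection{Transience of the force}\label{sec:transient}
Let $U\coloneqq\{b>0\}$, and define the open invariant set $\Omega\coloneqq\bigcup_{t\in\R}\Phi_t(\pi^{-1}(U))$. For each $\varepsilon>0$, there exists a real $b_\varepsilon\in C_c^\infty(U)$ such that
\begin{equation}\label{eq:beps}
|b-b_\varepsilon|\le\varepsilon b^{1/2}.
\end{equation}
To see this, approximate $(b-\varepsilon^2/2)_+$ uniformly, to within $\varepsilon^2/10$, by a smooth function supported in $\{b>\varepsilon^2/4\}$.

\begin{lemma}\label{lem:transient}
Let $b$ be continuous, let $(\lambda_n,u_n)$ be a critical sequence, and put $y_n\coloneqq\lambda_nu_n$. After passing to a subsequence, there exists a positive Radon measure $\mu$ on $\Omega$ with the following properties:
\begin{enumerate}[label=\rm\alph*)]
\item For each $\chi\in C_c^\infty(U)$, the sequence $(\chi y_n)$ is bounded and has semiclassical measure $|\chi|^2\mu$.
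\item For each non-negative $a\in C_c^\infty(\Omega)$, the integral $\int_0^\infty a\circ\Phi_t\,dt$ is finite $\mu$-almost everywhere on $\pi^{-1}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $n$ and put $P_0\coloneqq-h^2\Delta-1$. Since $\|\lambda f\|=O(1)$, we have
\begin{equation}\label{eq:y}
\|y\|=h^{-1},\qquad\|b^{1/2}y\|=O(1),\qquad P_0y=-ihby+O_{L^2}(h^2).
\end{equation}
Let $B$ be compactly microlocalized with $\WF_h(B)\subset\Omega$. By compactness, Lemma~\ref{lem:propagation} applies to $B$ with some $\omega\Subset U$. As $b$ is bounded below on $\omega$, it follows from \eqref{eq:y} that $\|By\|=O(1)$.

Exhaust $\Omega$ by compact sets $K_j$, and choose such operators $B_j$ that are microlocally equal to the identity near $K_j$. Pass to a diagonal subsequence along which every $(B_jy)$ has a semiclassical measure. Errors of order $h^\infty\|y\|$ are negligible, so these measures agree on the interiors of the sets $K_j$. They define a Radon measure $\mu$ on $\Omega$ such that
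\[
\langle By,y\rangle\to\int\sigma(B)\,d\mu
\]
for all $B$ as above, where $\sigma(B)$ is the principal symbol. This proves a).

Let $a\in C_c^\infty(\Omega)$ be real and put $B\coloneqq\Op_h(a)$. Since $By$ and $B^*y$ are bounded, \eqref{eq:y} gives
\[
\frac ih\langle[P_0,B]y,y\rangle=\frac ih\big(\langle By,P_0y\rangle-\langle P_0y,B^*y\rangle\big)=-\langle By,by\rangle-\langle by,B^*y\rangle+O(h).
\]
By \eqref{eq:beps} and \eqref{eq:y}, replacing $b$ by $b_\varepsilon$ changes the right-hand side by $O(\varepsilon)$. Letting first $n\to\infty$ and then $\varepsilon\downarrow0$, we obtain
\[
\int Ha\,d\mu=-2\int ab\,d\mu.
\]
Now let $a\ge0$. We apply this identity to $a\circ\Phi_t\in C_c^\infty(\Omega)$ and integrate over $0\le t\le\tau$:
\[
2\int\Big(\int_0^\tau a\circ\Phi_t\,dt\Big)b\,d\mu=\int a\,d\mu-\int a\circ\Phi_\tau\,d\mu\le\int a\,d\mu<\infty.
\]
Statement b) follows by letting $\tau\to\infty$.
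\end{proof}

\subsection{Estimate for $\rho(\lambda)$}\label{sec:proofmanifold}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
By Proposition~\ref{prop:transfer}, it suffices to rule out a critical sequence $(\lambda_n,u_n)$. Suppose that one exists.

Step 1. Since $\|e^{it(\Delta+\lambda^2)}w-w\|\le|t|\,\|(\Delta+\lambda^2)w\|$, condition \eqref{eq:obs} implies that $\|w\|\lesssim\|(\Delta+\lambda^2)w\|+\|b^{1/2}w\|$. Applying this to $\Psi_Ru_n$ and using \eqref{eq:split}, we find that
\[
1\lesssim\|\Psi_Rg_n\|+\|b^{1/2}u_n\|+\|g_n\|/R,
\]
with a constant independent of $R$. By \eqref{eq:critical}, we can fix $R$ such that $\liminf\|\Psi_Rg_n\|>0$. Put $w_n\coloneqq\Psi_R^2g_n$. Then
\begin{equation}\label{eq:resonant}
\liminf_{n\to\infty}\,\langle g_n,w_n\rangle>0,\qquad\|w_n\|+\|(-\Delta-\lambda_n^2)w_n\|=O(1).
\end{equation}
After passing to a subsequence, $(w_n)$ has a finite invariant semiclassical measure $\nu$ on $S^*Y$, and Lemma~\ref{lem:transient} applies.

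Step 2. Fix $\varepsilon>0$ and put $K\coloneqq S^*Y\cap\pi^{-1}(\supp b_\varepsilon)$. Choose a non-negative $a\in C_c^\infty(\Omega)$ that is positive on $K$. Let $Z$ be the set of points of $K$ at which $\int_0^\infty a\circ\Phi_t\,dt=\infty$. Lemma~\ref{lem:transient}.b) gives $\mu(Z)=0$. On the other hand, every recurrent point of $K$ belongs to $Z$. Hence $\nu(K\setminus Z)=0$ by Poincar\'e's recurrence theorem.

Thus $\nu$ is carried by $Z\cup(S^*Y\setminus K)$, which is a null set for $b_\varepsilon^2\mu$. By Lemma~\ref{lem:transient}.a) and \eqref{eq:orth}, we have $\langle b_\varepsilon y_n,w_n\rangle\to0$. Since $g_n=f_n-iby_n$, it follows from \eqref{eq:beps} that
\[
\limsup_{n\to\infty}|\langle g_n,w_n\rangle|\le\varepsilon\sup_n\|b^{1/2}y_n\|\,\|w_n\|.
\]
As $\varepsilon$ is arbitrary, this contradicts \eqref{eq:resonant}.
\end{proof}

\begin{remark}\label{rem:abstract}
The estimate $\rho(\lambda)=o(\lambda)$ is not a formal consequence of observability. On $\bigoplus_{n\ge2}\C^2$, replace $-\Delta$ and $b$ by
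\[
L\coloneqq\bigoplus_{n\ge2}\begin{pmatrix}n^2&1\\1&n^2\end{pmatrix},\qquad
b\coloneqq\bigoplus_{n\ge2}\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Then $\int_0^\pi\|b^{1/2}e^{-itL}w\|^2dt=\frac\pi2\|w\|^2$. However, the $n$-th block of $(L-n^2+inb)^{-1}$ has the entry $-in$, so that $\rho(n)\ge n$.
\end{remark}

\section{Bounded damping on the torus}\label{sec:rough}

From now on, $Y=\T^2$. On this manifold, no regularity of $b$ is needed, and $\{b>0\}$ need not have interior points.

\begin{theorem}\label{thm:rough}
Let $b\in L^\infty(\T^2)$ be non-negative and non-zero. Then $\rho(\lambda)=o(\lambda)$ as $\lambda\to\infty$, and
\[
\|T(t)A^{-1}\|=o(t^{-1/2})\qquad\text{as $t\to\infty$}.
\]
\end{theorem}

We first show that no Fourier coefficient of a critical sequence can carry a fixed portion of its mass.

\begin{lemma}\label{lem:coeff}
Every critical sequence on $\T^2$ satisfies $\sup_{k\in\Z^2}|\widehat u_n(k)|\to0$.
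\end{lemma}

\begin{proof}
Suppose that $|\widehat u_n(k_n)|\ge c>0$ along a subsequence. Since $(g_n)$ is bounded, so is $E_n\coloneqq\lambda_n^2-|k_n|^2$. Passing to a further subsequence, we may assume that $E_n\to E$ and that
\[
e^{-ik_n\cdot x}u_n\rightharpoonup V,\qquad e^{-ik_n\cdot x}g_n\rightharpoonup F\qquad\text{weakly in $L^2(\T^2)$}.
\]
We may also assume that, for each $m\in\Z^2$, the integer sequence $k_n\cdot m$ either is eventually constant or tends to infinity in modulus. Then $\widehat V(0)\ne0$. By \eqref{eq:critical}, we have $bV=0$, and $F=0$ almost everywhere on $\{b=0\}$.

Let $\Lambda$ be the group of all $m$ for which $k_n\cdot m$ is eventually constant. It has rank at most one, because $|k_n|\to\infty$. The identity
\begin{equation}\label{eq:fourier}
(|m|^2+2k_n\cdot m-E_n)\,\widehat u_n(k_n+m)=\widehat g_n(k_n+m)
\end{equation}
shows that $\widehat V(m)=0$ for $m\notin\Lambda$. If $\Lambda=\{0\}$, then $V$ is a non-zero constant, contrary to $bV=0$. Hence $\Lambda=\Z q$ for a primitive vector $q$, and $V(x)=a(q\cdot x)$ with $a\in L^2(\T)$.

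Let $\kappa$ be the eventual value of $k_n\cdot q$. Denote by $\overline b(s)$ and $\overline F(s)$ the averages of $b$ and $F$ over the closed geodesic $\{q\cdot x=s\}$. Passing to the limit in \eqref{eq:fourier} for $m\in\Lambda$, we see that $a\in H^2(\T)$ and
\[
-|q|^2a''-2i\kappa a'-Ea=\overline F.
\]
By Fubini's theorem, $\overline F=0$ almost everywhere on $\{\overline b=0\}$, and $a=0$ almost everywhere on $\{\overline b>0\}$. The derivative of an $H^1$-function vanishes almost everywhere on its zero set. Applying this to $a$ and to $a'$, we find that $\overline F=0$ almost everywhere on $\{\overline b>0\}$ as well.

Thus $a$ solves a homogeneous equation with constant coefficients. It is therefore analytic, and it vanishes on a set of positive measure. Hence $a=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
Suppose that a critical sequence exists, and fix $R\ge1$. The Fourier coefficients $c_n(k)$ of $\Psi_Ru_n$ are supported on at most $4R+1$ circles centered at the origin. Two circles with distinct centers have at most two common points. Hence, for $m\ne0$, the Fourier coefficient
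\[
d_n(m)\coloneqq\sum_kc_n(k)\overline{c_n(k-m)}
\]
of $|\Psi_Ru_n|^2$ has at most $C_R\coloneqq2(4R+1)^2$ non-zero terms. It follows that
\[
\sum_{m\ne0}|d_n(m)|^2\le C_R\Big(\sum_k|c_n(k)|^2\Big)^2,\qquad|d_n(m)|\le C_R\sup_k|c_n(k)|^2.
\]
By Lemma~\ref{lem:coeff}, the difference between $|\Psi_Ru_n|^2$ and its mean tends to zero weakly in $L^2(\T^2)$. If $b_0>0$ denotes the mean of $b$, then
\[
\|b^{1/2}\Psi_Ru_n\|^2-b_0\|\Psi_Ru_n\|^2\to0.
\]
By \eqref{eq:critical} and \eqref{eq:split}, there is a constant $C$, independent of $R$, such that $\|b^{1/2}\Psi_Ru_n\|\le C/R+o(1)$ and $\|\Psi_Ru_n\|\ge1-C/R$. This is impossible for large $R$. Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

\section{Polynomial improvement on the torus}\label{sec:power}

In this section, we assume that $b\ge c_0>0$ almost everywhere on a non-empty open set $\omega\subset\T^2$. Let $\mathcal P$ be the set of primitive vectors $p\in\Z^2$ such that some geodesic with direction $p$ does not meet $\omega$. Put $N\coloneqq\#\mathcal P$.

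The lift to $\R^2$ of a geodesic with direction $p$ consists of parallel lines at distance $2\pi/|p|$ from each other. If $\omega$ contains an open disc of diameter $d$, then $|p|\le2\pi/d$ for all $p\in\mathcal P$, and so $N$ is finite. Since $\mathcal P=-\mathcal P$, the number $N$ is even. Geodesics with irrational direction are dense and hence meet $\omega$.

\begin{theorem}\label{thm:power}
Let $b\in L^\infty(\T^2)$ be non-negative, and let $\omega$ and $N$ be as above. Then the following statements hold as $\lambda\to\infty$ and $t\to\infty$:
\begin{enumerate}[label=\rm\alph*)]
\item $\rho(\lambda)=O\big(\lambda^{1-\frac1{2N+2}}\big)$ and $\|T(t)A^{-1}\|=O\big(t^{-\frac12-\frac1{8N+6}}\big)$.
\item If $b\in BV(\T^2)$, then $\rho(\lambda)=O(\lambda^{3/4})$ and $\|T(t)A^{-1}\|=O(t^{-4/7})$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:1d} gives a quantitative substitute for the fact that a derivative vanishes almost everywhere on a zero set. In Section~\ref{sec:modes}, we split a quasimode into $N$ modes and a small remainder. In Section~\ref{sec:separation}, we limit the cancellation between these modes on the damping region. The proof is completed in Section~\ref{sec:proofpower}.

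\subsection{Estimates in one dimension}\label{sec:1d}
Fix $L>0$. We say that $a\in H^2_{\rm loc}(\R)$ is a \emph{Floquet function} if $a(s+L)=\zeta a(s)$ for some constant $\zeta$ with $|\zeta|=1$. Norms and integrals are taken over one period unless a domain is indicated.

Let $I$ be a fixed non-degenerate interval, and let a Floquet function $a$ satisfy $-a''-Ea=\gamma$ with $E\in\R$. Then
\begin{align}
\|a\|&\lesssim\|a\|_{L^2(I)}+|E|^{-1/2}\|\gamma\|\qquad\text{if $|E|\ge1$},\label{eq:1dres}\\
\|a\|_\infty&\lesssim\|a\|+\|\gamma\|,\label{eq:1dsup}
\end{align}
uniformly in $E$ and $\zeta$. For $E\ge1$, variation of constants shows that, on one period together with $I$, the function $a$ is within $CE^{-1/2}\|\gamma\|$ of a combination of $e^{\pm i\sqrt Es}$. The supremum of such a combination is controlled by its $L^2(I)$-norm, uniformly in $E\ge1$. This gives both estimates. For $E\le-1$, Fourier series give $\|a\|\le\|\gamma\|/|E|$ and $\|a''\|\le\|\gamma\|$. For $|E|\le1$, we have $\|a''\|\le\|a\|+\|\gamma\|$.

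The next lemma says that a confined wave cannot be very small on the set where the confining force acts.

\begin{lemma}\label{lem:1d}
Let $n\ge1$, and let $\beta$ be a measurable $L$-periodic function with $0\le\beta\le1$ and $\int\beta>0$. There exists $c>0$, depending only on $L$, $n$, and $\int\beta$, with the following property. If $E\in\R$, $G\ge1$, and a Floquet function $a$ satisfies
\[
-a''-Ea=\gamma_1+\beta^{1/2}\gamma_2,\qquad\|a\|=1,\quad\|\gamma_1\|\le c,\quad\|\gamma_2\|\le G,
\]
where $|\gamma_1|$ and $|\gamma_2|$ are $L$-periodic, then
\[
\int\beta^n|a|^2\,ds\ge c\,G^{-2n-4}.
\]
\end{lemma}

\begin{proof}
Put $\gamma\coloneqq\gamma_1+\beta^{1/2}\gamma_2$, $\eta^2\coloneqq\int\beta^n|a|^2$, and $\vartheta\coloneqq e^{-2L}/2$. We require that $c\le\min\{1/2,\vartheta/(2L)\}$. If $E<-1$, then H\"older's inequality gives
\[
1\le\|a'\|^2-E=\langle\gamma,a\rangle\le\tfrac12+G\|\beta^{1/2}a\|\le\tfrac12+G\eta^{1/n},
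\]
and the assertion follows. We may therefore assume that $E\ge-1$.

Step 1. We locate an interval on which the force is significant. Define
\[
k\coloneqq\max\{E,1\}^{1/2},\qquad W\coloneqq(|a'|^2+k^2|a|^2)^{1/2},\qquad\sigma\coloneqq\max W.
\]
Then $W$ is periodic and $\sigma\ge kL^{-1/2}\ge L^{-1/2}$. We have $a''+k^2a=-\gamma+(k^2-E)a$ and $0\le k^2-E\le2$. Hence $|W'|\le|\gamma|+2W$ almost everywhere on $\{W>0\}$.

If $W>\vartheta\sigma$ everywhere, let $J$ be a period interval. Otherwise, let $J$ be an interval of length at most $L$ on which $W\ge\vartheta\sigma$ and at whose endpoints $W$ takes the values $\vartheta\sigma$ and $\sigma$. Put
\[
m_J\coloneqq\int_J\beta\,ds,\qquad V\coloneqq\int_J|\gamma|\,ds\le cL^{1/2}+Gm_J^{1/2}.
\]
In the first case, $Gm_J^{1/2}\ge(\int\beta)^{1/2}$. In the second case, Gr\"onwall's inequality gives $\sigma\le e^{2L}(\vartheta\sigma+V)$, so that $V\ge\vartheta\sigma$. Since $cL^{1/2}\le\vartheta\sigma/2$, this implies that $Gm_J^{1/2}\ge\vartheta\sigma/2$. In both cases,
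\begin{equation}\label{eq:impulse}
1+V\lesssim Gm_J^{1/2}.
\end{equation}

Step 2. For $\tau>0$, put $S_\tau\coloneqq\{s\in J:|a(s)|\le\tau\}$. We claim that
\begin{equation}\label{eq:sublevel}
|S_\tau|\le C_1\tau Gm_J^{1/2}
\end{equation}
for a constant $C_1$. If $k\tau>\vartheta\sigma/2$, then $\tau\gtrsim1$, and the claim follows from \eqref{eq:impulse}. Assume that $k\tau\le\vartheta\sigma/2$. Then $|a'|\ge\vartheta\sigma/2$ on $S_\tau$.

Let $x$ be the real or the imaginary part of $a$, and let $x_\tau\coloneqq\max\{-\tau,\min\{x,\tau\}\}$. Integration by parts yields
\[
\int_{J\cap\{|x|\le\tau\}}|x'|^2\,ds=\int_Jx_\tau'\,x'\,ds\le2\tau\sigma+\tau\int_J|a''|\,ds\le\tau(2\sigma+V+Lk\sigma).
\]
Here we have used $|E|\le k^2$ and $|a|\le\sigma/k$. Adding the two inequalities and recalling that $1\le k\lesssim\sigma$, we obtain $\sigma^2|S_\tau|\lesssim\tau\sigma^2(1+V)$. Now \eqref{eq:sublevel} follows from \eqref{eq:impulse}.

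Step 3. Let $\beta_0>0$. We divide $J$ into the part where $\beta\le\beta_0$, the set $S_\tau$, and the rest. On the rest, $\beta\le\beta_0^{1-n}\tau^{-2}\beta^n|a|^2$. Therefore
\[
m_J\le L\beta_0+C_1\tau Gm_J^{1/2}+\beta_0^{1-n}\tau^{-2}\eta^2.
\]
The choices $\beta_0\coloneqq m_J/(4L)$ and $\tau\coloneqq m_J^{1/2}/(4C_1G)$ give $m_J^{n+1}\lesssim\eta^2G^2$. Since $m_J\gtrsim G^{-2}$ by \eqref{eq:impulse}, we conclude that $\eta^2\gtrsim G^{-2n-4}$. It remains to decrease $c$ if necessary.
\end{proof}

\subsection{Reduction to finitely many modes}\label{sec:modes}
For $p\in\mathcal P$, put $e_p\coloneqq p/|p|$, and use the orthonormal coordinates $s=x\cdot e_p^\perp$ and $z=x\cdot e_p$. A fundamental domain for $\T^2$ is given by $0\le s<L_p\coloneqq2\pi/|p|$ and $0\le z<2\pi|p|$. Grouping the frequencies $k\in\Z^2$ according to the value $m=k\cdot p$, we obtain the orthogonal expansion
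\[
w=\sum_{m\in\Z}w_{p,m}(s)\,e^{imz/|p|}.
\]
The coefficient $w_{p,m}(s)$ is the average of $we^{-imz/|p|}$ over a closed geodesic. If $w\in H^2(\T^2)$, then $w_{p,m}$ is a Floquet function for the period $L_p$, and
\[
-w_{p,m}''-E_{p,m}w_{p,m}=\big((-\Delta-\lambda^2)w\big)_{p,m},\qquad E_{p,m}\coloneqq\lambda^2-m^2/|p|^2.
\]
Let $m_p$ be an integer nearest to $\lambda|p|$. Then
\begin{equation}\label{eq:gap}
|E_{p,m_p}|\lesssim\lambda,\qquad|E_{p,m}|\ge\frac{\lambda}{2|p|}\quad\text{for $m\ge0$ with $m\ne m_p$}.
\end{equation}
For $u$ as in \eqref{eq:quasimode}, define
\[
a_p\coloneqq u_{p,m_p},\qquad\xi_p\coloneqq\frac{m_p}{|p|}e_p,\qquad v_p(x)\coloneqq a_p(x\cdot e_p^\perp)e^{i\xi_p\cdot x},\qquad v\coloneqq\sum_{p\in\mathcal P}v_p.
\]
Passing from $u$ to $v$ is a directional form of the splitting \eqref{eq:split}, with $R$ of order $\lambda$. The remainder is controlled by the resolvent bound \eqref{eq:1dres}, and the part that we keep has slowly varying amplitudes.

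\begin{lemma}\label{lem:modes}
Let $u$ satisfy \eqref{eq:quasimode}, with $\lambda$ sufficiently large. Then, for all $p\in\mathcal P$,
\[
\|u-v\|^2\lesssim\delta,\qquad\|b^{1/2}v\|^2\lesssim\delta,\qquad\|a_p'\|^2\lesssim\lambda,\qquad\|a_p\|_\infty^2\lesssim\lambda\delta.
\]
\end{lemma}

\begin{proof}
The last two estimates follow from $\|a_p'\|^2=E_{p,m_p}\|a_p\|^2+\langle g_{p,m_p},a_p\rangle$ and from \eqref{eq:1dsup}, together with \eqref{eq:apriori} and \eqref{eq:gap}. The second estimate follows from the first and \eqref{eq:apriori}. We prove the first.

For $p\in\mathcal P$, choose a smooth $L_p$-periodic function $\chi_p(s)$ that equals $1$ on an interval $I_p$. We take its support so small that every geodesic with direction $e_p$ through it meets $\omega$. We regard $\chi_p$ as a function on $\T^2$.

Next, choose functions $\psi_p\in C_c^\infty(\{\xi:\xi\cdot e_p>0\})$ with disjoint supports such that $\psi_p=1$ near $e_p$. By compactness, the supports can be taken so small that every geodesic starting in $\supp\chi_p$ with direction in $\supp\psi_p$ meets $\omega$. Finally, let $\psi_0\in C_c^\infty(\R^2)$ equal $1$ near the unit circle.

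Put $D\coloneqq-i\nabla$ and $w^p\coloneqq\psi_p(hD)u$. Lemma~\ref{lem:propagation} applies to the operators $\chi_p\psi_p(hD)$ and $(\psi_0-\sum_p\psi_p)(hD)$. Moreover, $\|(1-\psi_0)(hD)u\|\lesssim\lambda^{-2}\|g\|$ by Plancherel's theorem. Using $b\ge c_0$ on $\omega$ and \eqref{eq:apriori}, we obtain
\begin{equation}\label{eq:controlled}
\Big\|u-\sum_{p\in\mathcal P}w^p\Big\|+\sum_{p\in\mathcal P}\|\chi_pw^p\|\lesssim\|u\|_{L^2(\omega)}+\lambda^{-1}\|g\|+\lambda^{-2}\lesssim(\delta/\lambda)^{1/2}.
\end{equation}

The expansion of $w^p$ in the direction $p$ contains only terms with $m>0$, and the term with $m=m_p$ is $\psi_p(hD)v_p$. We apply \eqref{eq:1dres} with $I=I_p$ to all the other terms and sum the squares. By \eqref{eq:gap}, this gives
\[
\|w^p-\psi_p(hD)v_p\|\lesssim\|\chi_pw^p\|+\lambda^{-1/2}\|g\|\lesssim\delta^{1/2}.
\]
The frequencies $k$ of $(1-\psi_p(hD))v_p$ satisfy $k\cdot e_p=\lambda+O(1)$ and $|k\cdot e_p^\perp|\gtrsim\lambda$. Hence $|k|^2-\lambda^2\gtrsim\lambda^2$, and $\|v_p-\psi_p(hD)v_p\|\lesssim\lambda^{-2}\|g\|$. Combining these estimates with \eqref{eq:controlled} completes the proof.
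\end{proof}

\subsection{Separation of the modes}\label{sec:separation}
Lemma~\ref{lem:modes} shows that the sum $v$ is small on the damping region, but we need this for a single mode. We use the following theorem of Nazarov \cite{Nazarov}. There is an absolute constant $C_2\ge1$ such that
\begin{equation}\label{eq:nazarov}
\sup_I|Q|\le\Big(\frac{C_2|I|}{|S|}\Big)^{N-1}\sup_S|Q|
\end{equation}
whenever $Q(\tau)=\sum_{j=1}^Nc_je^{i\kappa_j\tau}$ with $\kappa_j\in\R$, $I$ is a bounded interval, and $S\subset I$ has positive measure.

Let $N\ge2$, and let $0\le w\le1$ have mean value $\theta>0$ on $I$. By \eqref{eq:nazarov}, the set on which $|Q|\le(\theta/(2C_2))^{N-1}\sup_I|Q|$ has measure at most $\theta|I|/2$, unless $Q=0$. Integrating over its complement, we obtain
\begin{equation}\label{eq:weighted}
\frac1{|I|}\int_Iw|Q|^2\,d\tau\gtrsim\theta^{2N-1}\sup_I|Q|^2.
\end{equation}

For $q\in\mathcal P$, let $\beta_q(s)$ be the average of $b/\|b\|_\infty$ over the closed geodesic with direction $e_q$ and transversal coordinate $s$.

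\begin{lemma}\label{lem:separation}
Let $u$ satisfy \eqref{eq:quasimode}, with $\lambda$ sufficiently large, and let $q\in\mathcal P$. Then
\[
\int\beta_q^{\,n}|a_q|^2\,ds\lesssim\delta
\]
with $n=2N-1$. If $b\in BV(\T^2)$, then the same estimate holds with $n=1$.
\end{lemma}

\begin{proof}
For $x\in\T^2$, define
\[
Q_x(\tau)\coloneqq\sum_{p\in\mathcal P}v_p(x)e^{i\tau\xi_p\cdot e_q}.
\]
By Lemma~\ref{lem:modes}, for $0\le\tau\le1/\lambda$,
\begin{equation}\label{eq:freeze}
\int_{\T^2}|v(x+\tau e_q)-Q_x(\tau)|^2\,dx\lesssim\tau^2\sum_{p\in\mathcal P}\|a_p'\|^2\lesssim\lambda^{-1}\le\delta.
\end{equation}

Put $\tau_0\coloneqq1/(N\lambda)$ and $\zeta_p\coloneqq e^{i\tau_0\xi_p\cdot e_q}$. We have
\[
\tau_0(\xi_q-\xi_p)\cdot e_q=\frac{1-e_p\cdot e_q}{N}+O(\lambda^{-1}).
\]
Since $N\ge2$, it follows that $|\zeta_q-\zeta_p|\gtrsim1$ for $p\ne q$. Hence the polynomial
\[
\prod_{p\ne q}\frac{\zeta-\zeta_p}{\zeta_q-\zeta_p}=\sum_{l=0}^{N-1}c_l\zeta^l
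\]
has coefficients that are bounded uniformly in $\lambda$, and
\begin{equation}\label{eq:extract}
v_q(x)=\sum_{l=0}^{N-1}c_lQ_x(l\tau_0).
\end{equation}
In particular, $|v_q(x)|\lesssim\sup_{[0,1/\lambda]}|Q_x|$.

Let $\theta(x)$ be the mean value of $\tau\mapsto b(x+\tau e_q)/\|b\|_\infty$ on $[0,1/\lambda]$. We apply \eqref{eq:weighted} on this interval and integrate over $x$. By \eqref{eq:freeze} and Lemma~\ref{lem:modes},
\[
\int_{\T^2}\theta^{2N-1}|v_q|^2\,dx\lesssim\lambda\int_0^{1/\lambda}\!\!\int_{\T^2}b(x+\tau e_q)|Q_x(\tau)|^2\,dx\,d\tau\lesssim\|b^{1/2}v\|^2+\delta\lesssim\delta.
\]
On each closed geodesic with direction $e_q$, the function $|v_q|$ is constant and $\theta$ has average $\beta_q$. The first assertion therefore follows from Jensen's inequality.

If $b\in BV(\T^2)$, then $\|b(\cdot-y)-b\|_{L^1}\lesssim|y|$. Using \eqref{eq:extract}, \eqref{eq:freeze}, and Lemma~\ref{lem:modes}, we obtain
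\begin{align*}
\int_{\T^2}b|v_q|^2\,dx&\lesssim\delta+\sum_{l=0}^{N-1}\int_{\T^2}b(x)|v(x+l\tau_0e_q)|^2\,dx\\
&\lesssim\delta+\|b^{1/2}v\|^2+\lambda^{-1}\|v\|_\infty^2\lesssim\delta.
\end{align*}
This is the second assertion.
\end{proof}

\subsection{Estimate for $\rho(\lambda)$}\label{sec:proofpower}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\lambda$ be large, let $\|u\|=1$, and put $\delta\coloneqq\max\{\|P(\lambda)u\|,1/\lambda\}$. Let $n\coloneqq2N-1$ in case a) and $n\coloneqq1$ in case b). We show that
\begin{equation}\label{eq:goal}
\delta\gtrsim\lambda^{-1+\frac1{n+3}}.
\end{equation}
We may assume that $\delta$ is smaller than a fixed positive constant of our choice. Lemma~\ref{lem:modes} then implies that $\mathcal P$ is non-empty and that $\|a_q\|\gtrsim1$ for some $q\in\mathcal P$.

The function $a_q$ satisfies
\[
-a_q''-E_{q,m_q}a_q=f_{q,m_q}-i\lambda(bu)_{q,m_q}.
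\]
By the Cauchy--Schwarz inequality on each geodesic, $|(bu)_{q,m_q}(s)|^2$ is at most $\|b\|_\infty\beta_q(s)$ times the average of $b|u|^2$ over that geodesic. In view of \eqref{eq:apriori}, the right-hand side of the equation has the form $\gamma_1+\beta_q^{1/2}\gamma_2$, with
\[
\|\gamma_1\|\lesssim\delta,\qquad\|\gamma_2\|\lesssim\lambda\|b^{1/2}u\|\le(\lambda\delta)^{1/2}.
\]
Thus Lemma~\ref{lem:1d} applies to $a_q/\|a_q\|$, with $G\coloneqq C(\lambda\delta)^{1/2}\ge1$. Together with Lemma~\ref{lem:separation}, it gives
\[
(\lambda\delta)^{-n-2}\lesssim\int\beta_q^{\,n}|a_q|^2\,ds\lesssim\delta,
\]
which is \eqref{eq:goal}.

For large $\lambda$, the estimate \eqref{eq:goal} forces $\delta=\|P(\lambda)u\|$. Hence $\rho(\lambda)=O(\lambda^\theta)$ with $\theta=1-1/(n+3)$. In case a), we have $1/(1+\theta)=\frac12+\frac1{8N+6}$. In case b), we have $\theta=3/4$ and $1/(1+\theta)=4/7$. The decay rates follow from Proposition~\ref{prop:transfer}.
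\end{proof}

\section{Damping depending on one variable}\label{sec:onevar}

If $b$ is invariant in one direction, then the modes do not interact and no remainder has to be discarded. In this case, Lemma~\ref{lem:1d} gives the optimal exponent.

\begin{theorem}\label{thm:onevar}
Let $b(x)=b_1(x_1)$, where $b_1\in L^\infty(\T)$ is non-negative and non-zero. Then $\rho(\lambda)=O(\lambda^{1/2})$ as $\lambda\to\infty$, and
\[
\|T(t)A^{-1}\|=O(t^{-2/3})\qquad\text{as $t\to\infty$}.
\]
\end{theorem}

\begin{proof}
Expanding in Fourier series in $x_2$, we see that $P(\lambda)$ is the orthogonal sum of the operators $-\partial_{x_1}^2-E+i\lambda b_1$ with $E=\lambda^2-m^2$ and $m\in\Z$. Let $a\in H^2(\T)$ satisfy $\|a\|=1$, and put
\[
f\coloneqq-a''-Ea+i\lambda b_1a,\qquad\delta\coloneqq\max\{\|f\|,1/\lambda\}.
\]
As in \eqref{eq:apriori}, we have $\|b_1^{1/2}a\|^2\le\delta/\lambda$. If $\delta$ is small enough, then Lemma~\ref{lem:1d} applies with $n=1$, $\beta=b_1/\|b_1\|_\infty$, $\gamma_1=f$, and $G=C(\lambda\delta)^{1/2}$. It yields $(\lambda\delta)^{-3}\lesssim\delta/\lambda$. Thus $\delta\gtrsim\lambda^{-1/2}$ in all cases, uniformly in $E$. This proves the resolvent bound, and Proposition~\ref{prop:transfer} gives the decay rate.
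\end{proof}

\begin{remark}\label{rem:open}
The exponent $2/3$ in Theorem~\ref{thm:onevar} cannot be increased, as Nonnenmacher's example of the characteristic function of a strip shows \cite{AL}. The same example limits the exponents in Theorem~\ref{thm:power}, which we do not claim to be sharp. In particular, the best exponent common to all dampings in Theorem~\ref{thm:power}.b) lies in $[4/7,2/3]$. The gain in Theorem~\ref{thm:power}.a) tends to zero as $N\to\infty$. Although no bounded damping on $\T^2$ attains the rate $t^{-1/2}$, we do not know whether a single exponent greater than $1/2$ is valid for all of them.
\end{remark}

\end{document}
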